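\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ot}{\widetilde O}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\stitle}[1]{\vspace{1ex}\noindent{\bf #1}}

\begin{document}

\title{Almost optimal sampling of internal DLA on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

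\begin{abstract}
We consider the problem of sampling the cluster $A_N$ grown by $N$ particles of internal diffusion-limited aggregation (IDLA). Direct simulation can take $\Theta(N^3)$ steps even at bounded degree. Bringmann, Kuhn, Panagiotou, Peter and Thomas [ICALP 2014] obtained $O(N\log^2N)$ time on the square lattice. In general, $\Omega(\vol(A_N))$ queries are necessary. We give an exact sampler that runs in $\vol(A_N)^{1+o(1)}$ time on every locally finite graph, using only local access to it. The same bound holds for every Markov chain with polynomial exit times, reversible or not. On any finite graph with $m$ edges, we also sample the cluster in $\Ot(m)$ work and polylogarithmic depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Internal diffusion-limited aggregation (IDLA) is one of the basic models of growth driven by diffusion. Particles leave a source $s$ one at a time, and each performs a random walk until it finds an unoccupied vertex, where it stays. The process was introduced by Meakin and Deutch~\cite{MD86} and by Diaconis and Fulton~\cite{DF91}, and it models electrochemical polishing, melting, and flow in porous media. It has been studied on lattices~\cite{LBG92,JLS12,AG13}, percolation clusters~\cite{DLYY13}, cylinders~\cite{LS19} and general finite graphs~\cite{RSSS19}, and for walks with drift~\cite{Luc14}.

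Much less is known about the cost of generating the cluster. Following all $N$ walks takes order $N^{1+2/d}$ steps on $\mathbb Z^d$, and order $N^3$ on a path. Moore and Machta~\cite{MM00} began the algorithmic study of the model. They proved that predicting the cluster from prescribed walks is complete for the class $\mathsf{CC}$, which suggests that this task has no polylogarithmic-depth solution. They also proposed a parallel algorithm for random clusters, but their experiments could not decide whether its depth is polylogarithmic or polynomial.

Later work made sequential sampling faster on the lattice. Friedrich and Levine~\cite{FL13} showed how to correct an approximate solution into an exact one. Their method is correct on general graphs, but its speed depends on a good initial guess, and on $\mathbb Z^2$ they observed a running time of about $N^{1.5}$. Bringmann, Kuhn, Panagiotou, Peter and Thomas~\cite{BKPPT14} then proved an $O(N\log^2N)$ bound on $\mathbb Z^2$ by letting each particle make long jumps. Both speedups use the geometry of the lattice. For a general graph, we know of no earlier method better than direct simulation or solving one linear system per particle; see Table~\ref{tab:idla}. This leaves a basic question: \textit{can the cluster be sampled, on every graph, in about the time needed to read it?}

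\begin{table}[h]
\centering
\caption{Algorithms for sampling the IDLA cluster $A_N$.}\label{tab:idla}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Method & Graphs & Complexity\\
\midrule
Direct simulation & all & $O(N^2\vol(A_N))$\\
One solve per particle & all & $\Ot(N\vol(A_N))$\\
\cite{MM00} & $\mathbb Z^d$ & $O((N/k+\log k)N^{2/d})$ on $k$ processors\\
\cite{FL13} & $\mathbb Z^2$ & about $N^{1.5}$ (observed)\\
\cite{BKPPT14} & $\mathbb Z^2$ & $O(N\log^2N)$\\
\midrule
\textbf{This work} & all & $\vol(A_N)^{1+o(1)}$\\
\textbf{This work} & finite & $\Ot(m)$ work, $\log^{O(1)}m$ depth\\
\textbf{Lower bound} & worst case & $\Omega(\vol(A_N))$\\
\bottomrule
\end{tabular}
\end{table}

The task is the following. Throughout, $\vol(S)$ is the sum of the degrees in $S$, and the graph has more than $N\ge2$ vertices.

\begin{definition}[IDLA cluster]
Let $A_0=\varnothing$. The set $A_{k+1}$ consists of $A_k$ and the first vertex outside $A_k$ visited by a new independent walk from $s$. An \emph{exact sampler} outputs a random set with the law of $A_N$.
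\end{definition}

The volume is a lower bound in the worst case. Take a clique on $N-1$ vertices containing $s$. Delete a uniformly random edge, and in its two list positions attach two pendant vertices with unguessable names. The cluster must contain a pendant vertex, and finding one takes $\Omega(N^2)=\Omega(\vol(A_N))$ adjacency queries in expectation.

Our main result matches this bound up to a subpolynomial factor, in the arithmetic model of Section~\ref{sec:prelim}.

\begin{theorem}[Main result]\label{thm:main}
There is an exact sampler for IDLA on every connected, locally finite, simple graph, given by degree and adjacency queries. If $A$ is its output, its running time is $\vol(A)^{1+o(1)}$ with probability $1-O(N^{-3})$, and at most $\mathbb E[\vol(A)^{1+o(1)}]$ in expectation.
\end{theorem}

The graph may be infinite, and nothing is assumed about its expansion or the shape of the cluster. The proof does not need reversibility either. For a Markov chain, let $d_v<\infty$ be the number of possible transitions from $v$, and use these numbers as degrees. The chain has \emph{exit exponent} $a$ if, for every $K\ge N$, it leaves every proper set of states of volume at most $K$ in expected time at most $K^a$, from any starting state.

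\begin{theorem}[Markov chains]\label{thm:chains}
For every fixed $a$, Theorem~\ref{thm:main} holds for IDLA driven by any Markov chain with exit exponent $a$.
\end{theorem}

Simple random walk has exit exponent $2$. A fixed finite-range walk on $\mathbb Z^d$ with nonzero drift is transient, so it leaves a set $S$ in expected time $O(|S|)$. This gives the following consequence.

\begin{corollary}
The cluster $A_N$ can be sampled exactly in $N^{1+o(1)}$ expected time on every bounded-degree graph, and for every fixed finite-range walk on $\mathbb Z^d$ with drift.
\end{corollary}

When the whole graph is given, the sampler can also be parallelized.

\begin{theorem}[Parallel sampling]\label{thm:parallel}
On every connected simple graph with $m$ edges, $A_N$ can be sampled exactly in $\Ot(m)$ expected work and $\log^{O(1)}m$ expected depth. The whole sequence $A_1,\dots,A_N$ can be sampled with the same depth and $\Ot(mN)$ expected work.
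\end{theorem}

This does not conflict with the hardness result of~\cite{MM00}, because we never generate the walks.

Our results have two limitations. The almost-linear bound is for the final set, and we do not know how to obtain the order of growth in the same time. We also do not treat particles with arbitrary prescribed starting points. On $\mathbb Z^2$ itself, Theorem~\ref{thm:main} does not improve on~\cite{BKPPT14}.

\subsection{Overview of our method}

Our method has two ingredients. The first removes the random walks. Give each vertex an independent exponential capacity and pour fluid at $s$, letting every full vertex pass its overflow to its neighbors. Then the vertices fill in an order that has exactly the law of IDLA. The link between exponential fluid capacities and aggregation models goes back to work of Chan, Hughes and Paterson on porous media~\cite{CHP86,CHP88}; we prove the form that we need. Once the capacities are drawn, the process is a divisible sandpile~\cite{LP09}, whose final state solves a deterministic obstacle problem. We check approximate solutions with an exact certificate, in the spirit of~\cite{FL13}. An anti-concentration bound shows that inverse-polynomial accuracy is almost always enough for the certificate to pass (Section~\ref{sec:reduction}).

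The second ingredient solves the obstacle problem without knowing its support. On an explicit undirected graph, such problems can be solved in nearly linear time~\cite{CPW21}. The local active-set method of Wei and Yang~\cite{WY26} can take quadratic time, since each linear solve may reveal only one vertex. For personalized PageRank, Li, Xu, Yang and Zhou~\cite{LXYZ26} avoid this by spreading the residual recursively, and by charging each large solve to new vertices and to coordinates that double. We use both of these techniques. Their theorem does not apply directly: it concerns undirected graphs, capacities proportional to degrees, and exact linear solves. Section~\ref{sec:stabilize} gives a recursion for arbitrary capacities, nonsymmetric transitions and approximate solves. Its accounting weighs a vertex by its capacity as well as by its degree.

For Theorem~\ref{thm:parallel}, we replace the recursion by $O(\log^2m)$ Newton steps along an exponential penalty path~\cite{CS94}. The steps are controlled in the $\ell_\infty$ norm, as in algorithms for matrix scaling~\cite{CMTV17,ALOW17}. The proofs for both solvers are in Section~\ref{sec:proofs}.

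\section{Preliminaries}\label{sec:prelim}

We work with a Markov chain on a countable set $V$ with $|V|>N$, transition matrix $P$, and exit exponent $a$. Write $P(v,U)=\sum_{w\in U}P(v,w)$ and $\mathbf d=(d_v)_{v\in V}$. For a finite set $S$, let $\partial S$ be the set of vertices outside $S$ that equal $s$ or can be reached from $S$ in one step. Thus $|\partial S|\le\vol(S)+1$.

A query returns $d_v$, or the $i$-th transition from $v$ with its probability. We charge unit cost for a query, a comparison of vertex names, an arithmetic operation on reals (including $\exp$ and $\ln$), and a uniform random real. Parallel bounds refer to a PRAM with the same operations. Constants may depend on $a$.

For finitely supported $x\in\mathbb R^V$, put $(Lx)_v=x_v-\sum_wx_wP(w,v)$. This is the net loss at $v$ when every vertex $w$ emits mass $x_w$. For finite $U$,
\begin{equation}\label{eq:conserve}
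 \sum_{v\in U}(Lx)_v=\sum_{v\in U}x_vP(v,V\setminus U)-\sum_{w\notin U}x_wP(w,U).
\end{equation}
For finite $S\ne V$, the $(v,w)$ entry of $L_{SS}^{-1}$ is the expected number of visits to $v$ by a walk from $w$ before it leaves $S$. Hence $L_{SS}^{-1}\ge0$, and its column sums are at most $K^a$ whenever $K\ge\max\{N,\vol(S)\}$. For simple random walk, this entry is at most $d_v$ times the effective resistance from $v$ to $V\setminus S$, so it is at most $d_v|S|$. This shows that $a=2$ is valid.

We use the following linear system solvers.

\begin{lemma}[\cite{ST14,PS14,AJSS19}]\label{lem:solver}
Let $K\ge N$ and $K^{-O(1)}\le\xi\le1/2$. For each matrix $M$ below and any vector $b$, one can compute $h$ with $\|Mh-b\|_2\le\xi\|b\|_2$, with probability at least $1-\xi$, at the stated cost.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $M=L_{SS}$, where $S\ne V$ and $\vol(S)\le K$. The time is $O(\vol(S)Q(K))$, where $Q(K)=K^{o(1)}$ in general and $Q(K)=\log^{O(1)}K$ for simple random walk.
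\item $M$ is symmetric, positive definite and diagonally dominant with nonpositive off-diagonal entries (SDDM), and has $q=O(K)$ nonzeros and condition number $K^{O(1)}$. The work is $q\log^{O(1)}K$ and the depth is $\log^{O(1)}K$.
\end{enumerate}
\end{lemma}

Part (a) is the M-matrix solver of~\cite[Theorem~2]{AJSS19}, which applies because the row and column sums of $L_{SS}^{-1}$ are at most $K^{a+1}$. Transition probabilities below a suitable inverse power of $K$ can be dropped from the matrix first. For simple random walk, $L_{SS}\diag(\mathbf d_S)$ is SDDM and \cite{ST14} applies. Part (b) is~\cite{PS14}. In each case the success probability is amplified by repeating and checking the residual. We take $Q$ nondecreasing and at least $\log K$.

\stitle{Loads and odometers.}
A \emph{load} is a vector $\sigma\in\mathbb R^V$ with finitely many nonnegative entries. Negative entries represent free capacity. Its \emph{full set} and \emph{excess} are
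\[
 F(\sigma)=\{v:\sigma_v\ge0\},\qquad \ex(\sigma)=\sum_v(\sigma_v)_+.
\]
For finitely supported $x\ge0$, write $\sigma^x=\sigma-Lx$. We call $x$ \emph{legal} for $\sigma$ if $\supp x\subseteq F(\sigma^x)$. An \emph{odometer} of $\sigma$ is a legal $u$ with $\sigma^u\le0$ and $F(\sigma^u)\ne V$. We call $F(\sigma^u)$ the full set of the odometer. The next lemma collects standard facts about the divisible sandpile.

\begin{lemma}\label{lem:basic}
Let $x$ be legal for $\sigma$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $F(\sigma)\subseteq F(\sigma^x)$ and $\ex(\sigma^x)+\sum_{v\in F(\sigma^x)}(-\sigma_v)_+\le\ex(\sigma)$. If $h$ is legal for $\sigma^x$, then $x+h$ is legal for $\sigma$.
\item If $\supp x\ne V$ and $K\ge\max\{N,\vol(\supp x)\}$, then $\|x\|_1\le K^a\ex(\sigma)$.
\item If $u$ is an odometer of $\sigma$, then $x\le u$ and $F(\sigma^x)\subseteq F(\sigma^u)$, and $u-x$ is legal for $\sigma^x$. In particular, the odometer is unique.
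\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertex with $x_v>0$ is full by legality, and a vertex with $x_v=0$ only gains mass. This gives the inclusion. Let $F=F(\sigma^x)$. Since $\supp x\subseteq F$, equation~\eqref{eq:conserve} gives $\sum_F\sigma^x_v\le\sum_F\sigma_v$, which is the inequality. The last claim follows from $\supp x\subseteq F(\sigma^x)\subseteq F(\sigma^{x+h})$.

(b) On $S=\supp x$ we have $L_{SS}x_S\le\sigma_S$. Multiply by $L_{SS}^{-1}\ge0$ and sum.

(c) If $V$ is finite, then $\sum_v\sigma^x_v=\sum_v\sigma^u_v<0$. So $\supp x\ne V$ in all cases. Let $D=\{v:x_v>u_v\}\subseteq\supp x$. Since $x-u\le0$ outside $D$,
\[
 L_{DD}(x-u)_D\le(L(x-u))_D=(\sigma^u-\sigma^x)_D\le0.
\]
Hence $(x-u)_D\le0$, and $D$ is empty. If $v\notin F(\sigma^u)$, then $x_v=u_v=0$ and $\sigma^x_v\le\sigma^u_v<0$. Finally, $\supp(u-x)\subseteq\supp u\subseteq F(\sigma^u)$.
\end{proof}

\section{The sampler without random walks}\label{sec:reduction}

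This section reduces exact sampling to the approximate stabilization of a load. Draw independent $\mathrm{Exp}(1)$ capacities $c=(c_v)_{v\in V}$, and define
\[
 \sigma_T=T\mathbf e_s-c\qquad(T\ge0),
\]
where $\mathbf e_s$ is the indicator of $s$. The algorithm draws $c_v$ when it first needs it and stores it in a dictionary. We may assume that all capacities are positive.

The sampler works in rounds. A round has a volume guess $K\ge N$ and parameters
\[
 t=K^a,\qquad\gamma=K^{-12},\qquad\delta=\gamma/t.
\]
It calls a procedure \proc{Stabilize} with the following guarantee.

\begin{condition}[Stabilization]\label{cond:stab}
On input $(\sigma_T,K)$ with $T\le K^5$, \proc{Stabilize} always stops within a prescribed budget. If $\sigma_T$ has an odometer whose full set has volume at most $K$, then with probability $1-O(K^{-4})$ it returns a legal $x$ with $\ex(\sigma_T^x)\le\delta$.
\end{condition}

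\subsection{Making the randomness static}

All the randomness of IDLA can be placed in the capacities.

\begin{lemma}[Fluid representation]\label{lem:fluid}
Almost surely, $c$ determines times $0=T_0<T_1<\dots<T_{N+1}$ and sets $\varnothing=A_0\subset A_1\subset\dots\subset A_{N+1}$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The sets have the joint law of IDLA, and the gaps $T_{k+1}-T_k$ are independent $\mathrm{Exp}(1)$ variables.
\item For $k\le N$ and $T\in[T_k,T_{k+1})$, the load $\sigma_T$ has an odometer with full set $A_k$.
\item For $T\ge T_{N+1}$, it has no odometer whose full set has at most $N$ vertices.
\end{enumerate}
\end{lemma}

From now on, $A_k$ denotes these sets.

\subsection{Making an approximate solve exact}

A legal vector identifies the cluster if its remaining excess is too small to fill any other vertex.

\begin{definition}
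Let $x\ge0$ be finitely supported and let $F=F(\sigma_T^x)$. We say that $x$ \emph{certifies} $F$ if $x$ is legal for $\sigma_T$, $|F|\le N$, $\vol(F)\le K$, and
\[
 (\sigma_T^x)_v<-\ex(\sigma_T^x)\qquad\text{for every }v\in\partial F.
\]
\end{definition}

This can be tested with $\Ot(K)$ work and polylogarithmic depth, after rejecting any $x$ whose support has volume above $K$.

\begin{lemma}[Certificates are sound]\label{lem:sound}
If $x$ certifies $F$, then $\sigma_T$ has an odometer with full set $F$.
\end{lemma}

\begin{proof}
Put $r=\sigma_T^x$ and $h=L_{FF}^{-1}r_F\ge0$. Then $r^h=0$ on $F$. By~\eqref{eq:conserve}, emitting $h$ moves a total mass $\ex(r)$ out of $F$, and only $\partial F$ receives it. So $r^h<0$ outside $F$, and $x+h$ is the required odometer.
\end{proof}

A certificate may fail when some vertex is very close to the point of filling. For an odometer $u$ of $\sigma_T$ with full set $A$, put
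\[
 y_v=(\sigma_T)_v+\sum_wu_wP(w,v).
\]
Then $y_v=u_v\ge0$ on $A$, and $y_v=(\sigma_T^u)_v<0$ outside $A$. The \emph{margin} of $u$ is $\min_{v\in A\cup\partial A}|y_v|$.

\begin{lemma}[Small margins are rare]\label{lem:margin}
For fixed $T$, the probability that $\sigma_T$ has an odometer with margin at most $\gamma$ and a full set of volume at most $K$ is at most $12K\gamma$.
\end{lemma}

\subsection{The complete algorithm}

Algorithm~\ref{alg:sample} searches for a time in $[T_N,T_{N+1})$. It treats every uncertified answer as a sign that $T$ is too large. All rounds use the same capacities, so restarting cannot bias the output.

\begin{algorithm}[H]
\caption{\proc{Sample}: exact sampling of IDLA}\label{alg:sample}
\small
\KwIn{$s$, $N$, and an initial guess $K_0\ge N$.}
\KwOut{The cluster $A_N$.}
\For{$K=K_0,2K_0,4K_0,\dots$}{
 $\mathit{lo}\leftarrow0$; $\mathit{hi}\leftarrow K^8$\;
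 \While{$\mathit{lo}\le\mathit{hi}$}{
  $i\leftarrow\lfloor(\mathit{lo}+\mathit{hi})/2\rfloor$; $T\leftarrow i/K^3$; $x\leftarrow\proc{Stabilize}(\sigma_T,K)$\;
  \lIf{$x$ certifies a set $F$ with $|F|=N$}{\Return $F$}
  \leIf{$x$ certifies a smaller set}{$\mathit{lo}\leftarrow i+1$}{$\mathit{hi}\leftarrow i-1$}
 }
}
\end{algorithm}

\begin{theorem}[Reduction]\label{thm:reduction}
Almost surely, any set returned by Algorithm~\ref{alg:sample} equals $A_N$. Each round makes $O(\log K)$ calls to \proc{Stabilize}. Under Condition~\ref{cond:stab}, the probability that $\vol(A_N)\le K$ and round $K$ runs without returning is $O(K^{-3})$.
\end{theorem}

\subsection{Analysis}

We prove the two probabilistic lemmas and then the reduction.

\begin{proof}[Proof of Lemma~\ref{lem:fluid}]
We construct vectors $u_k\ge0$ supported on $A_k$, starting from $u_0=0$. Let $r_k=-\sigma_{T_k}^{u_k}$ be the remaining capacity. We maintain two invariants. First, $r_k=0$ on $A_k$. Second, given the sets and times up to step $k$, the entries of $r_k$ outside $A_k$ are independent $\mathrm{Exp}(1)$ variables. Both hold for $r_0=c$.

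For $k\le N$, let $g_k=L_{A_kA_k}^{-1}(\mathbf e_s)_{A_k}$, extended by zero, and let $H=\mathbf e_s-Lg_k$. The vector $g_k$ counts the expected visits of a walk from $s$ before it leaves $A_k$. Hence $H$ is the law of the first vertex that the walk visits outside $A_k$. For $\tau\ge0$,
\begin{equation}\label{eq:pour}
 \sigma_{T_k+\tau}^{\,u_k+\tau g_k}=-r_k+\tau H.
\end{equation}
Let $\tau^*=\min_{v:H_v>0}r_k(v)/H_v$. Almost surely it is positive and attained at a unique vertex $v^*$. Set
\[
 T_{k+1}=T_k+\tau^*,\qquad A_{k+1}=A_k\cup\{v^*\},\qquad u_{k+1}=u_k+\tau^*g_k.
\]
Then $r_{k+1}=r_k-\tau^*H$ vanishes on $A_{k+1}$.

Fix $v\notin A_k$ and numbers $b_w\ge0$, only finitely many of them nonzero. Conditionally on the past, the density of the event that $v^*=v$, $\tau^*=\tau$, and $r_{k+1}(w)>b_w$ for all $w\notin A_k\cup\{v\}$ is
\[
 H_ve^{-\tau H_v}\prod_we^{-\tau H_w-b_w}=H_v\,e^{-\tau}\prod_we^{-b_w}.
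\]
So $v^*$ has law $H$, the gap is $\mathrm{Exp}(1)$, the remaining capacities are $\mathrm{Exp}(1)$, and all of these are independent. This proves (a) and the second invariant.

For $\tau<\tau^*$, the right side of~\eqref{eq:pour} is zero on $A_k$ and negative elsewhere, which proves (b). For $T\ge T_{N+1}$, the vector $u_{N+1}$ is legal for $\sigma_T$ and leaves all of $A_{N+1}$ full. So (c) follows from Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Let $E$ be the event that $\sigma_T$ has an odometer whose full set $A$ has volume at most $K$. Define
\[
 E_v=E\cap\{v\in A\cup\partial A,\ |y_v|\le\gamma\},\qquad E'_v=E\cap\{v\in\partial A\}.
\]
We show that $\Pr[E_v]\le2e\gamma\Pr[E'_v]$. This suffices, because $\sum_v\Pr[E'_v]\le K+1\le2K$.

Fix all capacities except $c_v$. Suppose $E_v$ holds for some value $c_v=\alpha$, with odometer $u$ and full set $A$. Put $S=A\setminus\{v\}$. Starting from $x=0$, repeatedly apply the map
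\[
 x_w\longleftarrow\Bigl((\sigma_T)_w+\sum_{w'}x_{w'}P(w',w)\Bigr)_+\qquad(w\in S),
\]
keeping $x=0$ outside $S$. The iterates increase and stay below $u$, since $u_w=(y_w)_+$. Their limit $u'$ satisfies $\sigma_T^{u'}\le0$ on $S$, with equality on $\supp u'$. Outside $A\cup\{v\}$ we have $\sigma_T^{u'}\le\sigma_T^u<0$. At $v$, the load is $m_v-c_v$, where
\[
 m_v=T(\mathbf e_s)_v+\sum_wu'_wP(w,v).
\]
Thus $u'$ is the odometer for every value $c_v>m_v$, with a fixed full set $A'\subseteq S$. By uniqueness, $u'$ and $m_v$ do not depend on the choice of $\alpha$. There are two cases.
\begin{itemize}[leftmargin=*]
\item If $\alpha>m_v$, then $u=u'$. Hence $v\in\partial A'$ and $y_v=m_v-\alpha$.
\item If $\alpha\le m_v$, then $m_v>0$, so again $v\in\partial A'$. Since $u\ge u'$, we have $y_v\ge m_v-\alpha\ge0$.
\end{itemize}
In both cases $|\alpha-m_v|\le\gamma$, and $E'_v$ holds whenever $c_v>m_v$. The conditional probability of $E_v$ is therefore at most $2\gamma e^{-(m_v-\gamma)}\le2e\gamma e^{-m_v}$, while that of $E'_v$ is at least $e^{-m_v}$.
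\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemmas~\ref{lem:sound} and~\ref{lem:fluid}, a certified set of size $k$ equals $A_k$, and then $T\in[T_k,T_{k+1})$. This proves the first claim. The number of calls is that of a binary search.

Consider the following bad events for round $K$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $T_{N+1}>K^5$ or $T_{N+1}-T_N<K^{-3}$.
\item The event of Lemma~\ref{lem:margin} occurs at one of the $K^8+1$ grid times $i/K^3$.
\item A call to \proc{Stabilize} fails although its hypothesis holds.
\end{enumerate}
Each has probability $O(K^{-3})$, by Lemma~\ref{lem:fluid}(a), Lemma~\ref{lem:margin} and Condition~\ref{cond:stab}, respectively. Suppose none occurs and $\vol(A_N)\le K$.

At a tested time $T<T_{N+1}$, the odometer $u$ has full set $A\subseteq A_N$ and margin above $\gamma$. The returned $x$ is legal and has excess at most $\delta$. By Lemma~\ref{lem:basic}(b) and (c), $x\le u$ and $\|u-x\|_1\le t\delta=\gamma$. Since $u_v>\gamma$ on $A$, every vertex of $A$ lies in $\supp x$. Hence $F(\sigma_T^x)=A$. On $\partial A$ we have $\sigma_T^x\le\sigma_T^u<-\gamma\le-\delta$. So $x$ certifies $A$.

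At a tested time $T\ge T_{N+1}$, nothing can be certified. The search therefore moves right when $T<T_N$, moves left when $T\ge T_{N+1}$, and returns otherwise. Since (1) does not occur, $[T_N,T_{N+1})$ contains a grid time, and the search returns.
\end{proof}

It remains to stabilize a load at a cost close to $K$.

\section{Stabilizing a load locally and in parallel}\label{sec:stabilize}

The natural local step is to empty the current full set by one linear solve. This step can be wasteful: on a path it fills only one new vertex at each end. Before each solve, we therefore spread the excess by a recursive call on a smaller volume. Afterward, the solve can leave a large excess only if it makes substantial progress. As noted in the introduction, this scheme and its doubling argument follow~\cite{LXYZ26}. We first state the guarantees and derive the main theorems.

\subsection{Stabilization guarantees and the main results}

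Fix a round $K$, and put $\rho=\exp\bigl(\sqrt{\ln K\cdot\ln\ln(16K)}\bigr)\ge2$. Call a load $\sigma$ \emph{$k$-confined} if, for every legal $x$, the set $F(\sigma^x)$ differs from $V$ and has volume at most $k$. By Lemma~\ref{lem:basic}(a), $\sigma^x$ is then $k$-confined for every legal $x$. By Lemma~\ref{lem:basic}(c), $\sigma_T$ is $K$-confined under the hypothesis of Condition~\ref{cond:stab}.

\begin{lemma}[Work at one level]\label{lem:halve}
Let $\sigma$ be $k$-confined with $k\le K$, and suppose all linear solves succeed. Then $\proc{Halve}(\sigma,k)$ returns a legal $x$ with $\ex(\sigma^x)\le\ex(\sigma)/2$. It makes $O(\rho\log K)$ recursive calls, all on $(k/\rho)$-confined loads. Outside these calls it takes $O(\rho kQ(K)\log K)$ time.
\end{lemma}

\begin{lemma}[Local stabilization]\label{lem:local}
Condition~\ref{cond:stab} can be met with time budget
\[
 \Psi(K)=K\,Q(K)\exp\Bigl(O\bigl(\sqrt{\ln K\cdot\ln\ln(16K)}\bigr)\Bigr)=K^{1+o(1)}.
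\]
\end{lemma}

\begin{proof}
Let $W(k)$ be the time of \proc{Halve} at scale $k$. A $k$-confined load with $k<1$ has no excess, so such a call returns at once and we charge it to its caller. For $k\ge1$, Lemma~\ref{lem:halve} gives
\[
 W(k)\le C\rho\log K\,\bigl(W(k/\rho)+kQ(K)\bigr)
\]
for a constant $C$. There are $\ell=1+\lfloor\ln K/\ln\rho\rfloor$ levels. Hence $W(K)\le\ell\rho KQ(K)(C\log K)^\ell$, which has the stated form.

Starting from $x=0$, repeat $x\leftarrow x+\proc{Halve}(\sigma_T^x,K)$. After $O(\log K)$ repetitions, the excess has fallen from at most $K^5$ to at most $\delta$. The run makes $O(K^2)$ linear solves, each with failure probability $K^{-8}$. If it exceeds the budget or attempts an undefined operation, we stop it and return $0$. This enforces the budget on every input.
\end{proof}

\begin{lemma}[Parallel stabilization]\label{lem:parallel}
For simple random walk on a connected graph with $m$ edges and $K\ge2m$, Condition~\ref{cond:stab} can be met with $m\log^{O(1)}K$ work and $\log^{O(1)}K$ depth.
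\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:chains}]
Run Algorithm~\ref{alg:sample} with $K_0=N$ and the procedure of Lemma~\ref{lem:local}. Enlarge $\Psi$ so that it bounds the cost of a whole round and $\Psi(K)/K$ is nondecreasing.

The rounds with $K<2\vol(A_N)$ cost at most $2\Psi(2\vol(A_N))$ in total. Any other round $K$ runs only if round $K/2\ge\vol(A_N)$ did not return. By Theorem~\ref{thm:reduction}, this has probability $O(K^{-3})$. So with probability $1-O(N^{-3})$ there is no such round, and the expected cost of all such rounds is $\sum_KO(\Psi(K)K^{-3})=O(1)$.

In particular, the algorithm stops almost surely. Its output is $A_N$, which has the correct law by Lemma~\ref{lem:fluid}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Use $K_0=2m$ and Lemma~\ref{lem:parallel}. Now $\vol(A_N)\le K$ in every round, so a round $K>K_0$ runs with probability $O(K^{-3})$. Summing over rounds gives the first claim.

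For the second, run the sampler for all cluster sizes in parallel with the same capacities. The outputs are $A_1,\dots,A_N$, which have the correct joint law. Some copy reaches a round $K>K_0$ with probability $O(NK^{-3})=O(K^{-2})$, so the expected depth remains polylogarithmic.
\end{proof}

\subsection{The complete recursive algorithm}

Algorithm~\ref{alg:halve} temporarily gives every vertex an extra capacity $\theta d_v$. The recursive calls must fill this extra capacity before passing mass on, which keeps them small. The slight shift in the linear system keeps the step legal despite the solver's error.

\begin{algorithm}[H]
\caption{\proc{Halve}: reduce the excess of a confined load}\label{alg:halve}
\small
\KwIn{A $k$-confined load $\sigma$ and a list of its full vertices.}
\KwOut{A legal $x$ with $\ex(\sigma^x)\le\ex(\sigma)/2$.}
$R\leftarrow\ex(\sigma)$; $x\leftarrow0$; $\theta\leftarrow\rho R/k$; $\beta\leftarrow R/(32k)$\;
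\While{$\ex(\sigma^x)>R/2$}{
 \lFor{$j=1,\dots,5$}{$x\leftarrow x+\proc{Halve}(\sigma^x-\theta\mathbf d,\,k/\rho)$\nllabel{line:spread}}
 $F\leftarrow F(\sigma^x)$\;
 Compute $\tilde h\in\mathbb R^F$ with $\bigl\|L_{FF}\tilde h-(\sigma^x_F-\tfrac\beta2\one)\bigr\|_\infty\le\beta/2$\nllabel{line:solve}\;
 $x\leftarrow x+\tilde h_+$\nllabel{line:update}\;
}
\Return $x$\;
\end{algorithm}

Loads are never copied. One dictionary stores the current top-level load at all touched vertices. A call sees this load minus $\Theta\mathbf d$, where $\Theta$ is the sum of the thresholds $\theta$ of its ancestors. Each call keeps its own vector $x$ and its own list of full vertices. It obtains a child's list by scanning its own. After an update $h$, it finds new full vertices by scanning the transitions from $\supp h$.

\subsection{The complete parallel algorithm}

Let $G$ be finite with Laplacian $\Delta$, so that $(\Delta z)_v=\sum_{w\sim v}(z_v-z_w)$. If $x=\diag(\mathbf d)z$, then $Lx=\Delta z$. We replace the constraint $z\ge0$ by an exponential penalty of width $\mu$ and add a small regularization $\lambda$:
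\[
 \Phi_\mu(z)=\Delta z+\lambda z-\sigma-\exp(-z/\mu).
\]
Here $\exp$ acts on each coordinate. Algorithm~\ref{alg:newton} follows the zero of $\Phi_\mu$ as $\mu$ decreases. Its input is a rescaled load, as explained in Section~\ref{sec:proof-parallel}.

\begin{algorithm}[H]
\caption{\proc{Newton}: stabilization in polylogarithmic depth}\label{alg:newton}
\small
\KwIn{A load $\sigma$ with $\|\sigma\|_\infty\le1/100$, and a target $\delta'\in(0,1)$.}
\KwOut{A legal $x$ with $\ex(\sigma^x)\le\delta'$.}
$\lambda\leftarrow(\delta'/(4K^4))^2$; $\zeta\leftarrow1/(50\ln(50/\lambda^2))$; $\mu\leftarrow1/(e\lambda)$; $z\leftarrow\mu\one$\;
\While{$\mu>\lambda$}{
 $w\leftarrow\exp(-z/\mu)$; $J\leftarrow\Delta+\lambda I+\diag(w)/\mu$\;
 Compute $h$ with $\|Jh+\Phi_\mu(z)\|_\infty\le\lambda\mu/256$\;
 $z\leftarrow z+h$; $\mu\leftarrow\mu/(1+\zeta)$\;
}
$q\leftarrow\mu\ln(2/(\lambda\mu))$\;
\Return $x=\diag(\mathbf d)(z-q\one)_+$\;
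\end{algorithm}

\section{Proofs of the stabilization guarantees}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:halve}}

We use induction on the number of levels below the call. If $R=0$, there is nothing to prove, and this covers $k<1$. So let $R>0$. We first check that $x$ stays legal and that each part of an iteration does its job.

\begin{lemma}\label{lem:steps}
Throughout the call, $x$ is legal for $\sigma$, and every recursive call is on a $(k/\rho)$-confined load. After line~\ref{line:spread}, $\ex(\sigma^x-\theta\mathbf d)\le R/32$. After line~\ref{line:update}, $\sum_{v\in F}\sigma^x_v\le R/32$.
\end{lemma}

\begin{proof}
Suppose $x$ is legal for $\sigma$, and let $h$ be legal for $\sigma^x-\theta\mathbf d$. Then $h$ is legal for $\sigma^x$, so $x+h$ is legal for $\sigma$. The full set of $\sigma^{x+h}-\theta\mathbf d$ lies in $F(\sigma^{x+h})\ne V$. Its volume is at most $\ex(\sigma^{x+h})/\theta\le R/\theta=k/\rho$. So the child's load is confined. Its excess starts at no more than $R$, and by induction each of the five calls halves it.

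For the solve, write $r=\sigma^x$ and $f=r_F-L_{FF}\tilde h$. Line~\ref{line:solve} gives $0\le f\le\beta\one$. Let $h=\tilde h_+$ and $g=h-\tilde h\ge0$. Then $(r^h)_F=f-L_{FF}g$. If $h_v>0$, then $g_v=0$, so $(r^h)_v\ge f_v\ge0$. Thus $h$ is legal for $r$. By~\eqref{eq:conserve}, the entries of $L_{FF}g$ have a nonnegative sum. Hence $\sum_F(r^h)_v\le\beta|F|\le R/32$.
\end{proof}

Let $b_v=(-\sigma_v)_+$ be the free capacity at the start of the call, and give a set $U$ the weight
\[
 \omega(U)=\sum_{v\in U}(2\theta d_v+b_v).
\]
Consider one iteration. Let $x$ and $x'$ be the vectors just before and just after line~\ref{line:update}, and put $r=\sigma^x$ and $r'=\sigma^{x'}$. Define the newly full and the doubled vertices by
\[
 B=F(r')\setminus F,\qquad D=\{v:x'_v>2x_v+\beta\}\subseteq F.
\]

\begin{lemma}[Excess after a solve]\label{lem:progress}
We have $\ex(r')\le R/8+\omega(B\cup D)$.
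\end{lemma}

\begin{proof}
Let $U=B\cup D$ and $z=x'-2x$. The vector $z$ is supported on $F$. It is zero on $B$, positive on $D$, and at most $\beta$ outside $U$. So~\eqref{eq:conserve} gives
\[
 \sum_{v\in U}(Lz)_v\ge-\beta|F|\ge-R/32.
\]
On the other hand, $Lz=(\sigma-r')-2(\sigma-r)=2r-r'-\sigma$. Since $r'\ge0$ on $D$,
\[
 \sum_{v\in B}r'_v\le\sum_{v\in U}r'_v\le\sum_{v\in U}(2r_v+b_v)+\frac R{32}
 \le\omega(U)+2\ex(r-\theta\mathbf d)+\frac R{32}.
\]
By Lemma~\ref{lem:steps}, $\ex(r-\theta\mathbf d)\le R/32$ and $\sum_Fr'_v\le R/32$. Now use $\ex(r')=\sum_Fr'_v+\sum_Br'_v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Consider any finite number of iterations, and let $F^*$ be the full set after them. Full sets only grow, so $F^*$ contains every set $B$ and $D$ seen so far. We have $\vol(F^*)\le k$ by confinement, and $\sum_{F^*}b_v\le R$ by Lemma~\ref{lem:basic}(a). Therefore
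\[
 \omega(F^*)\le2\theta k+R\le3\rho R.
\]

A vertex belongs to $B$ at most once. The quantity $x_v+\beta$ starts at $\beta$, never decreases, and more than doubles whenever $v\in D$. By Lemma~\ref{lem:basic}(b), $x_v\le tR$. So $v$ belongs to $D$ at most $\log_2(1+32kt)$ times.

If the loop continues after an iteration, then $\ex(r')>R/2$, and Lemma~\ref{lem:progress} gives $\omega(B\cup D)>3R/8$. The number of such iterations is thus at most
\[
 8\rho\bigl(1+\log_2(1+32kt)\bigr)=O(\rho\log K).
\]
In particular, the loop ends, and its exit test gives the claimed excess.

The right-hand side in line~\ref{line:solve} has $\ell_2$ norm at most $2R$. So Lemma~\ref{lem:solver}(a) with $\xi=K^{-8}\le1/(128k)$ gives the required accuracy in $O(kQ(K))$ time. All lists scanned in an iteration have volume at most $k$, and a dictionary operation costs $O(\log K)$. This proves the time bound.
\end{proof}

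\subsection{Proof of Lemma~\ref{lem:parallel}}\label{sec:proof-parallel}

We first bound the entries of the load. Let $\sigma'=\max\{\sigma_T,-2K^5\one\}$. Since $\ex(\sigma')\le K^5$, Lemma~\ref{lem:basic}(a) shows that no legal vector for $\sigma'$ fills a vertex whose entry was changed. Hence every legal $x$ for $\sigma'$ is legal for $\sigma_T$, with $\ex(\sigma_T^x)\le\ex((\sigma')^x)$. Under the hypothesis of Condition~\ref{cond:stab}, it also has $\supp x\ne V$.

Legality is preserved when a load and a vector are scaled together. So it suffices to run Algorithm~\ref{alg:newton} with $\sigma=\sigma'/(200K^5)$ and $\delta'=\delta/(200K^5)$, and to scale its output back.

Write $w=\exp(-z/\mu)$. We say that $z$ is \emph{centered at $\mu$} if, in every coordinate,
\[
 |\Phi_\mu(z)|\le\tfrac1{16}(w+\lambda\mu\one).
\]
Throughout the algorithm, $\lambda\mu\le1/e$.

\begin{lemma}\label{lem:nonneg}
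If $z$ is centered at $\mu$, then $z\ge0$, and hence $w\le\one$.
\end{lemma}

\begin{proof}
Suppose the smallest coordinate $z_v$ is negative, so $w_v>1$. Then $(\Delta z)_v\le0$, and $\Phi_\mu(z)_v\le1/100-w_v$. Centering gives $\Phi_\mu(z)_v\ge-(w_v+1)/16$. Together these imply $w_v<1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:centered}
If the linear solves succeed, then $z$ is centered at $\mu$ at every test of the loop.
\end{lemma}

\begin{proof}
Initially $w=\lambda z=\one/e$ and $\Phi_\mu(z)=-\sigma$, so the claim holds. We treat the two updates of an iteration in turn.

\emph{The Newton step.} The matrix $J$ is SDDM, so $J^{-1}\ge0$. Also $\mu J\one=w+\lambda\mu\one$. Centering and the solver's accuracy give $|Jh|\le\frac{17}{256}\mu J\one$, and therefore $|h|\le\frac\mu{15}\one$. Put $p=h/\mu$ and $w'=we^{-p}$. In each coordinate,
\[
 \Phi_\mu(z+h)=\bigl(\Phi_\mu(z)+Jh\bigr)-w\,(e^{-p}-1+p).
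\]
For $|p|\le1$ we have $0\le e^{-p}-1+p\le p^2e^{-p}$. Hence
\[
 |\Phi_\mu(z+h)|\le\frac{\lambda\mu}{256}+\frac{w'}{225}\le\frac{w'+\lambda\mu}{200}.
\]
In particular, $w'\le1$ by Lemma~\ref{lem:nonneg}.

\emph{The decrease of $\mu$.} At $\mu'=\mu/(1+\zeta)$, the penalty becomes $w''=(w')^{1+\zeta}$. We claim that
\[
 0\le w'-w''\le(w'+\lambda\mu)/50.
\]
This is immediate where $w'\le\lambda\mu/50$. Elsewhere $w'\ge\lambda^2/50$, so $1-(w')^\zeta\le\zeta\ln(1/w')\le1/50$. It follows that
\[
 |\Phi_{\mu'}(z+h)|\le\frac{w'+\lambda\mu}{40}
 \qquad\text{and}\qquad
 w''+\lambda\mu'\ge\frac{w'+\lambda\mu}2.
\]
Thus $z+h$ is centered at $\mu'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
At the end of the loop, $\lambda/2<\mu\le\lambda$. Hence $\mu\le q\le\lambda\ln(4/\lambda^2)\le3\sqrt\lambda\le1$. Put $z'=(z-q\one)_+$, so that $\sigma^x=\sigma-\Delta z'$. By the definition of $\Phi_\mu$,
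\begin{equation}\label{eq:final}
 \sigma-\Delta z=\lambda z-w-\Phi_\mu(z).
\end{equation}

We first prove legality. If $z_v>q$, then $\lambda z_v>\lambda\mu$ and $w_v<\lambda\mu/2$. By centering, the right side of~\eqref{eq:final} is positive at $v$. Also $(\Delta z')_v\le(\Delta z)_v$, since $z'\ge z-q\one$ with equality at $v$. So $x$ is legal.

Next we bound the excess. Lemma~\ref{lem:basic}(b) gives $z'_v\le\|x\|_1\le K^2\ex(\sigma)\le K^3/100$, so $z_v+\mu\le K^3$. By centering and~\eqref{eq:final},
\[
 \sigma-\Delta z\le\lambda(z+\mu\one)\le\lambda K^3\one.
\]
Since $0\le z-z'\le q\one$, we have $\Delta(z-z')\le q\mathbf d$. Therefore
\[
 \ex(\sigma^x)\le\lambda K^4+qK\le4K^4\sqrt\lambda=\delta'.
\]

Finally, $1/\lambda=K^{O(1)}$, so there are $O(\zeta^{-1}\log(1/\lambda))=O(\log^2K)$ iterations. In each one, $J$ has $O(m)$ nonzeros and eigenvalues in $[\lambda,\,2K+1+1/\lambda]$. Moreover $\|\Phi_\mu(z)\|_2\le\sqrt K$, and the allowed error is at least $\lambda^2/256$. So Lemma~\ref{lem:solver}(b) applies with $\xi$ an inverse power of $K$, small enough that all solves succeed with probability $1-O(K^{-4})$. The remaining operations take $O(m)$ work and logarithmic depth per iteration. As in Lemma~\ref{lem:local}, we cut off any run that exceeds the budget.
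\end{proof}

\end{document}
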